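\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Degenerating handle additions at maximal distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a simple 3-manifold and $F$ a boundary component of genus
at least two. A slope on $F$ is degenerating if attaching a 2-handle
along it gives a manifold that is not simple. We show that the
largest possible distance between two separating degenerating slopes
is exactly 18. In particular, the bound 14 usually quoted for such
slopes needs an exception. The extremal examples are built around
families of three parallel edges in the graphs of intersection of two
once punctured tori, and they have sharp analogues in every genus.
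For punctured tori with neither one nor three punctures, an estimate
for the size of a family of parallel edges lowers the bound to 12.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a compact, connected, orientable 3-manifold which is {\it
simple}, that is, irreducible, boundary irreducible, and without
essential annuli or tori. Let $F$ be a component of $\partial M$ of
genus at least two. A {\it slope} on $F$ is an isotopy class of
essential circles, and the {\it distance} $\Delta(\alpha,\beta)$
between two slopes is their geometric intersection number. We write
$M[\alpha]$ for the result of attaching a 2-handle to $M$ along
$\alpha$. Following Scharlemann and Wu \cite{sw}, we call $\alpha$
{\it degenerating} if $M[\alpha]$ is not simple.

A simple manifold may have infinitely many nonseparating degenerating
slopes, but it has only finitely many separating ones \cite{sw}. The
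counterpart for handle additions of Gordon's bound $\Delta\leq 8$ for
toroidal Dehn fillings \cite{gordon} is therefore the problem of
finding the largest distance between two separating degenerating
slopes. Our main result solves this problem.

\begin{thm}\label{main}
If $\alpha,\beta$ are separating degenerating slopes on $F$ then
$\Delta=\Delta(\alpha,\beta)\leq 18$, and there are simple manifolds
with connected boundary for which $\Delta=18$. Moreover:
\begin{enumerate}
\item[(a)] if $\Delta=18$ then $M[\alpha]$ and $M[\beta]$ are
irreducible, boundary irreducible, and anannular;
\item[(b)] if $\Delta>12$ and $M[\beta]$ is boundary irreducible and
anannular, then $M[\beta]$ is irreducible and contains an essential
torus that meets the cocore of the 2-handle in one or three points.
\end{enumerate}
\end{thm}

The examples are the first case of the next theorem, which gives the
exact answer for surfaces of any genus.

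\begin{thm}\label{genus}
Let $P,Q\subset M$ be essential surfaces of genera $g_1,g_2\geq 1$,
all of whose boundary components have slopes $\alpha,\beta\subset F$,
respectively. Then
$$\Delta(\alpha,\beta)\leq 18(2g_1-1)(2g_2-1).$$
For every $g_1,g_2\geq 1$, equality holds in some simple manifold $M$
with connected boundary. In these examples $\alpha=\partial P$ and
$\beta=\partial Q$ are separating, and $P,Q$ cap off to
incompressible surfaces in $M[\alpha],M[\beta]$ which are not
boundary parallel.
\end{thm}

The bound usually quoted from \cite{sw} for separating degenerating
slopes is $\Delta\leq 14$. Later work has lowered it for particular
kinds of degeneration; for instance, Zhang, Qiu and Li \cite{zql}
proved that $\Delta\leq 4$ when $M[\alpha]$ and $M[\beta]$ are both
reducible. Theorem~\ref{main} shows that the figure 14 cannot hold
for all slopes that bound once punctured tori. The finiteness theorem
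of \cite{sw} is not affected by this. In view of the discrepancy, our
proofs use no result from \cite{sw}, and we verify the examples in
full. For surfaces of higher genus, bounds on the number of boundary
slopes were given by Hass, Wang and Zhou \cite{hwz}.

The inequalities $\Delta\leq 18$ and
$\Delta\leq18(2g_1-1)(2g_2-1)$ come from a standard count of edges,
of the kind used in \cite{gl,sw,torisu}. What is new is that they are
attained, together with part (b) of Theorem~\ref{main}. The latter
comes from an idea of Valdez-S\'anchez \cite{valdez}, who studied a
family of parallel edges through its edge orbits and through the
manifold determined by its bigons. On a torus boundary component, he
showed that a $t$-punctured torus rarely admits more than $t+1$
parallel negative edges. For $t=1$, three parallel edges force the
manifold to be the trefoil exterior \cite[Lemma 3.5]{valdez}.

For a separating slope on $F$ and a torus with $q$ punctures, the
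labels along a family repeat with period $2q$. We prove in
Proposition~\ref{size} that a family has at most $2q$ edges unless
$q=1$ or $3$. The case $q=1$ is again that of three parallel edges.
This time the corners of the faces need not lie in a common annulus,
and the configuration does not close up. We thicken it and complete
it to a simple manifold.

We do not claim that the number 12 in Theorem~\ref{main}(b) is
optimal, nor that the case of three points is needed. Our examples
have boundary of large genus, so the maximal distance may be smaller
when the genus of $F$ is fixed and small.

Section~\ref{prelim} collects the facts we need on graphs of
intersection. The estimate for parallel edges is proved in
Section~\ref{edges}, and the examples are constructed in
Section~\ref{constr}. Both theorems are deduced in
Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

All surfaces are compact and orientable. A connected, properly
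embedded surface with boundary in $M$ is {\it essential} if it is
incompressible, boundary incompressible, and not a disk. Since $M$ is
simple, such a surface has negative Euler characteristic.

We call the components of the boundary of the universal cover
$\wt{M}$ {\it planes}, and the components of the preimage of a
surface its {\it sheets}. We use two standard facts.
\begin{enumerate}
\item[(S1)] A connected surface other than a disk is essential iff
each of its sheets is simply connected and meets each plane in at
most one line.
\item[(S2)] No nontrivial deck transformation preserves a pair
$\{\Pi,\Pi'\}$ of distinct planes.
\end{enumerate}
The first follows from the loop theorem. The second holds because a
simple manifold with a boundary component of genus at least two is
hyperbolic, with its nontoral boundary totally geodesic
\cite{thurston}.

\subsection{Graphs of intersection}

Let $P,Q\subset M$ be essential surfaces, transverse to each other,
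whose boundaries intersect minimally. Then a lift of a component of
$\partial P$ meets a lift of a component of $\partial Q$ in at most
one point. The arcs of $P\cap Q$ are called {\it edges}. They form
graphs $G_P\subset P$ and $G_Q\subset Q$, whose vertices are the
boundary components. Circles of intersection will play no role. A
{\it family} of $G_P$ is a maximal collection of edges that are
mutually parallel in $P$, and its {\it size} is the number of its
edges.

The next lemma is well known (cf \cite[\S 2]{gordon}, \cite{sw}).

\begin{lem}\label{count}
\begin{enumerate}
\item[(a)] Every edge is an essential arc in both $P$ and $Q$.
\item[(b)] No two edges are parallel in both $P$ and $Q$.
\item[(c)] $G_P$ has at most $3|\chi(P)|$ families, and
$|\partial P\cap\partial Q|\leq 18\,\chi(P)\chi(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift an edge $e$ to an arc $\wt{e}$ in the intersection of two sheets
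$\wt{P},\wt{Q}$. By (S1), these sheets have at most one common point
in any plane. So $\wt{e}$ joins distinct planes $\Pi,\Pi'$, which
gives (a).

Suppose $e'$ is parallel to $e$ in both surfaces. Then $e'$ has a
lift in $\wt{P}$ and a lift in $\wt{Q}$, each joining $\Pi$ to
$\Pi'$. By (S2) these lifts coincide. This lift of $e'$ has an
endpoint at the only point of $\wt{P}\cap\wt{Q}\cap\Pi$, so $e'=e$.

Finally, $P$ contains at most $3|\chi(P)|$ disjoint, mutually
nonparallel essential arcs, and similarly for $Q$. By (b), an edge is
determined by the two families that contain it. Hence there are at
most $9\chi(P)\chi(Q)$ edges, each with two endpoints.
\end{proof}

\subsection{Presenting surfaces}

Let $\alpha\subset F$ be a separating degenerating slope. Put
$N=M[\alpha]$, and let $\tau$ be the cocore of the 2-handle. Consider
the following class of surfaces in $N$:
\begin{enumerate}
\item[(i)] the essential spheres and disks, if there are any;
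\item[(ii)] otherwise the essential annuli, if there are any;
\item[(iii)] otherwise the essential tori.
\end{enumerate}
Choose $\wh{P}$ in this class so that $p=|\wh{P}\cap\tau|$ is
minimal. We call $P=\wh{P}\cap M$ a {\it presenting surface} for
$\alpha$. Its boundary consists of $\partial\wh{P}$ and $p$ parallel
copies of $\alpha$, and
\begin{equation}\label{chi}
\chi(P)=\chi(\wh{P})-p\geq -p.
\end{equation}
The notion and the following lemma go back to \cite{sw}.

\begin{lem}\label{present}
A presenting surface is essential in $M$, and $p\geq 1$.
\end{lem}

\begin{proof}
If $p=0$ then $\wh{P}$ lies in $M$ and is inessential there, hence
also in $N$. So $p\geq 1$. Surgery along a compressing disk for $P$
would give a surface in the same class with fewer points on $\tau$,
so $P$ is incompressible.

Suppose $D$ is a boundary compressing disk for $P$, with $a=D\cap P$
and $b=D\cap\partial M$. As $P$ is incompressible, $b$ is not
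parallel in $\partial M$ into $\partial P$. If $b$ spans the annulus
between two consecutive copies of $\alpha$, or joins a copy of
$\alpha$ to $\partial\wh{P}$, then an isotopy of $\wh{P}$ guided by
$D$ reduces $p$.

Suppose both ends of $b$ lie on $\partial\wh{P}$. Then $a$ cuts off a
disk from $\wh{P}$, and each disk that it cuts off meets $\tau$.
Surgery along $D$ gives an essential disk or annulus, of the same
type as $\wh{P}$, with fewer points on $\tau$.

Since $\alpha$ separates, the only remaining possibility is that $b$
joins an outermost copy of $\alpha$ to itself. In $N$, the disk $D$
then closes up to an annulus joining a circle $c\subset\wh{P}$ to an
essential circle in $\partial N$. Surgery along this annulus gives a
surface $\wh{P}'$ that meets $\tau$ in $p-1$ points. If $c$ bounds a
disk in $\wh{P}$, then $\wh{P}'$ has an essential disk component,
contrary to the choice of $\wh{P}$. Otherwise we are in case (ii) or
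(iii), and $\wh{P}'$ consists of incompressible annuli. These are
boundary parallel, by the choice of $\wh{P}$. But $\wh{P}$ is
recovered from $\wh{P}'$ by attaching an annulus in $\partial N$ and
pushing it inward. So $\wh{P}$ is compressible or boundary parallel,
a contradiction.
\end{proof}

\section{Edge size}\label{edges}

In this section $\beta\subset F$ is a separating slope and $Q$ is an
essential surface whose boundary consists of $q$ copies of $\beta$.
We assume that the capped surface $\wh{Q}\subset M[\beta]$ is a
sphere or a torus. The surface $P$ is an arbitrary essential surface,
placed as in Section~\ref{prelim}.

\begin{prop}\label{size}
Let $k$ be the size of a family of $G_P$. If $\wh{Q}$ is a sphere
then $k\leq 2q-1$. If $\wh{Q}$ is a torus and $q\neq 1,3$, then
$k\leq 2q$.
\end{prop}

\subsection{Labels and edge orbits}

The circles of $\partial Q$ lie in an annulus which $\partial P$
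crosses in spanning arcs. Label them $1,\dots,q$ in order. Because
$\beta$ separates, consecutive crossings of this annulus by a
component of $\partial P$ have opposite directions. The labels along
$\partial P$, read in either direction, are therefore
$$\dots,1,2,\dots,q,q,\dots,2,1,1,2,\dots$$

For $x\in\Z/2q$, define $[x]$ by $[x]=[1-x]=x$ when $1\leq x\leq q$.
Along an oriented arc of $\partial P$, consecutive points of
$\partial P\cap\partial Q$ receive consecutive {\it positions}
$x\in\Z/2q$. The point in position $x$ has label $[x]$, and the
positions $1,\dots,q$ are those where the arc crosses the annulus in
the direction of increasing labels.

A family of $G_P$ fills out a band with two sides on $\partial P$.
Orient these sides in the same direction along the band. There is
then an $s\in\Z/2q$ such that the edge with one endpoint in position
$x$ on the first side has its other endpoint in position $x+s$ on the
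second side.

\begin{lem}\label{orbits}
Suppose the family has at least $2q$ edges, and let $\Gamma\subset
G_Q$ be formed by $2q$ consecutive ones. Then $\Gamma$ contains every
vertex of $G_Q$, and there is an $m\geq 1$ such that each component
of $\Gamma$ is a cycle of length $m$ with all of its edges doubled.
Every other edge of the family has the same end vertices as some edge
of $\Gamma$.
\end{lem}

Here a doubled cycle of length one consists of two loops, and a
doubled cycle of length two consists of four edges joining two
vertices.

\begin{proof}
We use a form of the parity rule (cf \cite{zql}). Fix a transverse
orientation of $Q$. Set $\sigma(x)=1$ if, at a point in position $x$,
this orientation points in the direction of increasing position, and
$\sigma(x)=-1$ otherwise. The positions $x$ and $1-x$ lie on the same
circle of $\partial Q$, crossed in opposite directions. Hence
$\sigma(1-x)=-\sigma(x)$. The transverse orientation points to the
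same side of an edge at its two ends, so $\sigma(x+s)=\sigma(x)$ for
all $x$.

Let $d=\gcd(s,2q)$ and $m=2q/d$. Then $\sigma$ is constant on residue
classes mod $d$, so no such class is preserved by $x\mapsto 1-x$. The
$m$ edges that start in one residue class therefore form a cycle
through $m$ distinct vertices. The map $x\mapsto 1-x-s$ matches them
with the edges that start in another class, and matched edges have
the same end vertices. This describes $\Gamma$. The last statement
holds because positions have period $2q$.
\end{proof}

\subsection{Proof of Proposition~\ref{size}}

Suppose that $k\geq 2q$ and $\wh{Q}$ is a sphere, or that $k\geq
2q+1$ and $\wh{Q}$ is a torus. Let $\Gamma'\subset\wh{Q}$ be the
graph formed by all $k$ edges of the family, and let $\Gamma$ and $m$
be as in Lemma~\ref{orbits}. Both graphs contain all the vertices. By
Lemma~\ref{count}(a),(b), each of their disk faces has at least three
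sides.

Write $|f|$ for the number of sides of a face $f$ of $\Gamma'$.
Euler's formula gives
$$\sum_f\big(4\chi(f)-|f|\big)=4\chi(\wh{Q})+2(k-2q)>0.$$
So $\Gamma'$ has a triangle face, and hence a closed path of length
three. By Lemma~\ref{orbits}, $m=1$ or $m=3$.

We claim that $\wh{Q}$ is a torus and $\Gamma$ is connected. Suppose
not. If some component of $\Gamma$ lies in a disk of $\wh{Q}$, let
$C$ be an innermost such component. Otherwise $\wh{Q}$ is a torus and
every component lies in an essential annulus; let $C$ be any of them.
In either case we obtain an embedding of $C$ in a sphere in which all
faces, with at most two exceptions, are faces of $\Gamma$.

As $C$ has $m$ vertices and $2m$ edges, this embedding has $m+2$
faces, with $4m$ sides in total. At least $m$ of the faces have three
or more sides. For $m=1$ this gives $4\geq 3+1+1$. For $m=3$ there
are no loops, so every face has at least two sides, and we get
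$12\geq 9+2+2$. Both inequalities are false, which proves the claim.

Thus $\wh{Q}$ is a torus and $q=m\in\{1,3\}$.\hfill\qed

\section{Parallel edges: a construction}\label{constr}

We now realize the configuration in which every family of $G_P$
shares an edge with every family of $G_Q$. Fix $g_1,g_2\geq 1$, and
set
$$a=6g_1-3,\qquad b=6g_2-3.$$
The case needed for Theorem~\ref{main} is $g_1=g_2=1$, where $a=b=3$.

\subsection{The handlebody $M_0$}

Let $P$ be an oriented surface of genus $g_1$ with one boundary
component. We need $a$ disjoint arcs that cut $P$ into hexagons,
colored black and white so that each arc lies between hexagons of
different colors.

For $g_1=1$, take three disjoint nonparallel essential arcs; they cut
$P$ into two hexagons. In general, lift this pattern to a cover of
degree $n=2g_1-1$ of the once punctured torus with connected
boundary. Such a cover exists because an $n$-cycle $c$ with $n$ odd
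is conjugate to $c^2$, and so is a commutator $ycy^{-1}c^{-1}$ in the
symmetric group. Choose a surface $Q$ of genus $g_2$, with $b$ arcs,
in the same way.

Consider the oriented box
$$B=[0,a+1]\times[0,b+1]\times[0,1],$$
with coordinates $x,y,z$. For $1\leq i\leq a$, identify a rectangular
neighborhood of the $i$th arc of $P$ with $B\cap\{x=i\}$, as follows.
The two sides that lie in $\partial P$ go to $z=0$ and $z=1$. The
side next to a black hexagon goes to $y=0$, and the side next to a
white hexagon goes to $y=b+1$. There are two such identifications,
differing by $z\mapsto 1-z$. We take the one for which the positive
normal of $P$ is $(-1)^i\partial_x$.

Likewise, for $1\leq j\leq b$, identify a neighborhood of the $j$th
arc of $Q$ with $B\cap\{y=j\}$. Here the black side goes to $x=0$,
the white side goes to $x=a+1$, and the positive normal is
$(-1)^j\partial_y$.

What is left of $P$ and $Q$ is a collection of disjoint hexagons $H$
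outside $B$, each attached to $\partial B$ along three vertical
segments. Thicken each $H$ to a {\it prism} $H\times[-\ve,\ve]$, with
the positive normal pointing towards $H\times\{\ve\}$. The prism is
attached to $B$ along three rectangles, which we call {\it doors}.
The union $M_0$ of $B$ and the prisms is an orientable handlebody.
The surfaces $P,Q$ are properly embedded in $M_0$, and they meet in
the $ab$ arcs $\{i\}\times\{j\}\times[0,1]$.

We divide $\partial M_0$ into two subsurfaces.
\begin{itemize}
\item $F_0$ is the union of the faces $z=0$ and $z=1$ of $B$ with the
rectangles $c\times[-\ve,\ve]$, where $c$ runs over the sides of the
hexagons that lie in $\partial P\cup\partial Q$. It is connected and
contains $\alpha=\partial P$ and $\beta=\partial Q$.
\item $\Sigma$ is the closure of $\partial M_0\setminus F_0$. It is
the union of the hexagons $H\times\{\pm\ve\}$ with the vertical
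strips of $\partial B$ between consecutive doors.
\end{itemize}
The surface $\Sigma$ is disjoint from $P\cup Q$. Each of its
components retracts to a trivalent graph, and so has negative Euler
characteristic.

\begin{lem}\label{sep}
Each of $P$ and $Q$ separates $M_0$.
\end{lem}

\begin{proof}
Call the slab $i<x<i+1$ of $B$ positive if $i$ is even, and negative
if $i$ is odd. Since the normals alternate, the positive side of $P$
always faces a positive slab and its negative side a negative slab.
These signs therefore extend over the two halves of each prism of
$P$. A prism of $Q$ has all three of its doors in the face $x=0$, or
all three in the face $x=a+1$. So it meets a single slab, and we give
it the sign of that slab. This shows that $P$ separates, and the same
argument applies to $Q$.
\end{proof}

\begin{lem}\label{lifts}
Let $S$ be $P$, $Q$, or a component of $\Sigma$.
\begin{enumerate}
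\item[(a)] $S$ and $F_0$ are $\pi_1$-injective in $M_0$.
\item[(b)] In $\wt{M}_0$, a lift of $S$ meets a lift of $F_0$ in at
most one line.
\item[(c)] No nontrivial deck transformation of $\wt{M}_0$ preserves
two distinct lifts of $F_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The lifts of the doors cut $\wt{M}_0$ into boxes and prisms. These
are the vertices of a tree $\mathcal{T}_0$, whose edges are the doors
and on which $\pi_1(M_0)$ acts freely. Boxes and prisms alternate
along any path.

The doors cut $S$ and $F_0$ into disks, each of which meets any door
in at most one arc. So the dual graph of either surface is immersed
in $\mathcal{T}_0/\pi_1(M_0)$. This gives (a). It also shows that a
lift of either surface has at most one disk in each box or prism, and
that it spans a subtree of $\mathcal{T}_0$.

The subtree of a lift $\wt{F}_0$ contains all the edges at each of
its boxes, and exactly two edges at each of its prisms. The subtree
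of a lift $\wt{S}$ contains exactly two edges at each of its boxes,
and all three edges at each of its prisms. The intersection of these
two subtrees is connected and has valence two everywhere, so it is
empty or a line. In each box or prism on this line, $\wt{S}$ and
$\wt{F}_0$ meet in one arc, and consecutive arcs join up. This proves
(b).

Two doors of a prism determine the rectangle of $F_0$ that lies
between them. Hence the subtrees of two distinct lifts of $F_0$ do
not share two edges at a prism, and so they share no path of length
three. A nontrivial deck transformation has an axis, which lies in
every invariant subtree. This proves (c).
\end{proof}

\subsection{The manifold $M$}

There are simple manifolds with connected boundary of every genus at
least two (see eg \cite{fmp}). For each component $\Sigma_j$ of
$\Sigma$, take such a manifold $Z_j$ and an embedding
$\Sigma_j\subset\partial Z_j$. We choose these so that the
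complementary surface $\Sigma_j'\subset\partial Z_j$ is connected and
has genus greater than $g_1$ and $g_2$. Let $M$ be the orientable
manifold obtained by gluing each $Z_j$ to $M_0$ along $\Sigma_j$. Its
boundary is the connected surface
$$F=F_0\cup\bigcup_j\Sigma_j'.$$
Gluing on simple pieces in this way is a device due to Myers
\cite{myers}. Since $M_0$ itself is not simple, we check the result
directly.

\begin{lem}\label{simple}
$M$ is simple, and $P$ and $Q$ are essential in $M$.
\end{lem}

\begin{proof}
The surface $\Sigma$ is $\pi_1$-injective on both sides, and the
pieces $M_0,Z_j$ are irreducible. So $M$ is irreducible. Its
universal cover is a union of copies of $\wt{M}_0$ and of the
$\wt{Z}_j$, glued along lifts of $\Sigma$ in the pattern of a tree
$\mathcal{T}$. We speak of $M_0$-vertices and $Z$-vertices of
$\mathcal{T}$.

Each plane of $\partial\wt{Z}_j$ is cut by lines into lifts of
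$\Sigma_j$ and $\Sigma_j'$, which alternate in the pattern of a tree.
We first record the following property.
\begin{enumerate}
\item[($*$)] If a nontrivial deck transformation preserves two
distinct lifts of $\Sigma_j$ or $\Sigma_j'$ in $\partial\wt{Z}_j$,
then these lifts share a boundary line.
\end{enumerate}
Indeed, the two lifts lie in the same plane, by (S2) applied to
$Z_j$. If they were not adjacent, the transformation would preserve
two boundary lines of a lift lying between them. This is impossible
for a surface of negative Euler characteristic. Two lifts of
$\Sigma_j$ are never adjacent, so ($*$) also shows that no nontrivial
element fixes two edges of $\mathcal{T}$ at a $Z$-vertex.

{\it Tori.} A subgroup $\Z\oplus\Z$ of $\pi_1(M)$ either fixes a
vertex of $\mathcal{T}$, or preserves a line which some nontrivial
element of the subgroup fixes pointwise. The vertex groups contain no
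$\Z\oplus\Z$, and the second possibility has just been excluded. So
$M$ has no essential torus.

{\it Disks.} Call the lifts of $F_0$ and of the $\Sigma_j'$ {\it
tiles}. Tiles are simply connected. Distinct boundary lines of a tile
lie in distinct lifts of $\Sigma$: for $F_0$ this is
Lemma~\ref{lifts}(b), and for $\Sigma_j'$ it follows from the tree
pattern in $\partial\wt{Z}_j$. Therefore the tiles of any component
$\wt{F}$ of $\partial\wt{M}$ form a tree that embeds in
$\mathcal{T}$. In particular $\wt{F}$ is simply connected, so $F$ is
incompressible. Also, $\wt{F}$ has at most one tile at each vertex of
$\mathcal{T}$.

{\it Annuli.} An essential annulus would give a nontrivial element
$g$ preserving two distinct components of $\partial\wt{M}$. So
suppose $g$ preserves $\wt{F}$ and $\wt{F}'$. We show that
$\wt{F}=\wt{F}'$.

If $g$ fixes no vertex of $\mathcal{T}$, then its axis lies in the
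subtrees of both $\wt{F}$ and $\wt{F}'$. At a $Z$-vertex of the axis,
each of these has a tile adjacent to the two lifts of $\Sigma_j$ that
correspond to edges of the axis. There is only one such tile, so
$\wt{F}=\wt{F}'$.

Otherwise $g$ fixes a vertex in each of the two subtrees, and so it
preserves tiles $X\subset\wt{F}$ and $X'\subset\wt{F}'$. Choose these
so that their vertices are as close as possible. The path joining the
two vertices is fixed by $g$, so it has no $Z$-vertex in its
interior. Suppose the path is nontrivial. Then one of its ends, say
the vertex of $X$, is a $Z$-vertex. By ($*$), $X$ is adjacent to the
lift of $\Sigma_j$ given by the first edge of the path. So $\wt{F}$
has a tile at the next vertex. This tile is preserved by $g$,
contradicting the choice of $X$. Thus $X$ and $X'$ lie at the same
vertex. Now $X=X'$, by Lemma~\ref{lifts}(c) or by ($*$), and again
$\wt{F}=\wt{F}'$.

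This proves that $M$ is simple. Finally, a sheet of $P$ or $Q$ lies
in a single copy of $\wt{M}_0$, where each $\wt{F}$ has at most one
tile. By Lemma~\ref{lifts}(a),(b) and (S1), $P$ and $Q$ are
essential.
\end{proof}

\subsection{The handle additions}

\begin{lem}\label{dist}
The slopes $\alpha,\beta$ separate $F$, and
$\Delta(\alpha,\beta)=2ab$.
\end{lem}

\begin{proof}
Each $\Sigma_j$ lies on one side of $P$ in $M_0$. By Lemma~\ref{sep},
$P$ therefore separates $M$, and so $\alpha=\partial P$ separates
$F$. The same holds for $\beta$.

The circles $\alpha,\beta$ meet in an $a\times b$ grid of points in
each of the faces $z=0$ and $z=1$ of $B$, and nowhere else. A
component of $F\setminus(\alpha\cup\beta)$ is either one of the
squares of these grids, or else it contains some $\Sigma_j'$ and has
positive genus. So no component is a bigon, and the $2ab$ points of
intersection realize the distance.
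\end{proof}

We will use the handle addition lemma \cite{jaco} in the following
form. Let $X$ be a compact, orientable, irreducible 3-manifold whose
boundary is connected, compressible, and of genus at least two. If
$\gamma\subset\partial X$ is a circle such that $\partial
X\setminus\gamma$ is incompressible in $X$, then $X[\gamma]$ has
incompressible boundary.

\begin{lem}\label{deg}
The capped surfaces $\wh{P}\subset M[\alpha]$ and $\wh{Q}\subset
M[\beta]$ are incompressible and not boundary parallel.
\end{lem}

\begin{proof}
Let $X$ be either of the two manifolds obtained by cutting $M$ along
$P$. Then $\partial X=P\cup F'$, where $F'$ is one side of $\alpha$
in $F$. By Lemma~\ref{simple}, $X$ is irreducible and $\partial
X\setminus\alpha$ is incompressible in $X$.

Since $a\geq 3$, the manifold $X$ contains one of the two disks
$$D=[i,i+1]\times\{1\}\times[0,1]\subset Q,\qquad i=1,2.$$
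The boundary of $D$ consists of two essential arcs of $P$ and two
subarcs of $\beta$. Suppose $\partial D$ bounded a disk in $\partial
X$. An outermost arc of $\alpha$ in that disk would show either that
one of the two arcs in $P$ is inessential, or that $\alpha$ and
$\beta$ cobound a bigon in $F$. Neither is the case, so $\partial X$
is compressible.

By the handle addition lemma, $X[\alpha]$ has incompressible
boundary. The two manifolds $X[\alpha]$ are the two sides of $\wh{P}$
in $M[\alpha]$, so $\wh{P}$ is incompressible. Each side of $\alpha$
in $F$ contains some $\Sigma_j'$. Hence both components of $\partial
M[\alpha]$ have genus greater than $g_1$, and $\wh{P}$ is parallel to
neither. The argument for $\wh{Q}$ is the same.
\end{proof}

\section{The distance between degenerating slopes}\label{proofs}

\subsection{Proof of Theorem~\ref{genus}}

Let $p=|\partial P|$ and $q=|\partial Q|$. We have
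$$|\chi(P)|=2g_1-2+p\leq(2g_1-1)p,$$
and similarly for $Q$. Lemma~\ref{count}(c) gives
$$\Delta(\alpha,\beta)\,pq\leq 18\chi(P)\chi(Q)\leq
18(2g_1-1)(2g_2-1)\,pq.$$
By Lemmas~\ref{simple}, \ref{dist} and \ref{deg}, the manifolds of
Section~\ref{constr} have all the stated properties, with
$$\Delta(\alpha,\beta)=2ab=18(2g_1-1)(2g_2-1).\eqno\qed$$

\subsection{Proof of Theorem~\ref{main}}

Let $P,Q$ be presenting surfaces for $\alpha,\beta$, with $p$ and $q$
boundary components parallel to these slopes. They are essential by
Lemma~\ref{present}. By Lemma~\ref{count}(c) and (\ref{chi}),
\begin{equation}\label{final}
\Delta\,pq\leq|\partial P\cap\partial Q|\leq 18\chi(P)\chi(Q)\leq
18\,pq.
\end{equation}
Hence $\Delta\leq 18$. The case $g_1=g_2=1$ of Theorem~\ref{genus}
gives separating slopes at distance 18 for which $M[\alpha]$ and
$M[\beta]$ both contain essential tori. So the bound is attained.

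Suppose $\Delta=18$. Then all the inequalities in (\ref{final}) are
equalities. The last one gives $\chi(\wh{P})=0$. The second shows
that $G_P$ has $3|\chi(P)|$ families. These form a maximal system of
arcs in $P$, so every component of $\partial P$ contains an endpoint
of an edge. By the first equality, all endpoints lie on the copies of
$\alpha$. Hence $\wh{P}$ is closed, and so it is a torus. By the
definition of a presenting surface, $M[\alpha]$ then contains no
essential sphere, disk or annulus. The same applies to $M[\beta]$,
which proves (a).

Finally, suppose that $\Delta>12$ and that $M[\beta]$ is boundary
irreducible and anannular. Then $\wh{Q}$ is a sphere or a torus. Let
$k$ be the largest size of a family of $G_P$. There are at most $3p$
families, so counting endpoints of edges gives
$$\Delta\,pq\leq 2\cdot 3p\cdot k.$$
Thus $k>2q$. By Proposition~\ref{size}, $\wh{Q}$ is a torus and
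$q\in\{1,3\}$. Since $\wh{Q}$ is a torus, $M[\beta]$ is irreducible,
again by the definition of a presenting surface. This proves
(b).\hfill\qed

\begin{thebibliography}{99}

\bibitem{fmp}
R.~Frigerio, B.~Martelli, and C.~Petronio, \emph{Complexity and
Heegaard genus of an infinite class of compact 3-manifolds}, Pacific
J. Math. \textbf{210} (2003), 283--297.

\bibitem{gordon}
C.~McA. Gordon, \emph{Boundary slopes of punctured tori in
3-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998),
1713--1790.

\bibitem{gl}
C.~McA. Gordon and R.~A. Litherland, \emph{Incompressible planar
surfaces in 3-manifolds}, Topology Appl. \textbf{18} (1984),
121--144.

\bibitem{hwz}
J.~Hass, S.~Wang, and Q.~Zhou, \emph{On finiteness of the number of
boundary slopes of immersed surfaces in 3-manifolds},
arXiv:math/0002002.

\bibitem{jaco}
W.~Jaco, \emph{Adding a 2-handle to a 3-manifold: an application to
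property R}, Proc. Amer. Math. Soc. \textbf{92} (1984), 288--292.

\bibitem{myers}
R.~Myers, \emph{Simple knots in compact, orientable 3-manifolds},
Trans. Amer. Math. Soc. \textbf{273} (1982), 75--91.

\bibitem{sw}
M.~Scharlemann and Y.-Q. Wu, \emph{Hyperbolic manifolds and
degenerating handle additions}, J. Austral. Math. Soc. Ser. A
\textbf{55} (1993), 72--89.

\bibitem{thurston}
W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups
and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6}
(1982), 357--381.

\bibitem{torisu}
I.~Torisu, \emph{Boundary slopes for knots}, Osaka J. Math.
\textbf{33} (1996), 47--55.

\bibitem{valdez}
L.~G. Valdez-S\'anchez, \emph{Toroidal and Klein bottle boundary
slopes}, arXiv:math/0601034.

\bibitem{zql}
M.~Zhang, R.~Qiu, and Y.~Li, \emph{The distance between two
separating, reducing slopes is at most 4}, Math. Z. \textbf{257}
(2007), 799--810.

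\end{thebibliography}

\end{document}
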